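\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\BlackBox}{\hfill\ensuremath{\blacksquare}}
\allowdisplaybreaks

\title{Exact minimax risk of spectral density estimation under\\ fully interactive local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the minimax $L_2$ risk, including its constant, for estimating the spectral density of a stationary Gaussian time series under $\alpha$-local differential privacy. The infimum runs over all fully interactive mechanisms, in which individuals may be queried repeatedly and in an adaptive order. For every Sobolev smoothness $s>0$ and every privacy level, the risk is given by Pinsker's formula with $n$ replaced by $n\kappa_\alpha^2$, as soon as this quantity diverges. Here $\kappa_\alpha$ is the largest Fisher information about a Gaussian mean that one private release can carry. For $\alpha\le1.04$ it equals $\frac2\pi\tanh^2(\alpha/2)$, and a non-interactive mechanism attains the optimal constant. We also obtain the optimal rates at a fixed frequency, and the exact risk $4\pi^2M_1/(n\alpha^4)$, as $\alpha\to0$, for one covariance coefficient in the ball $\sum_j\sigma_j^2\le M_1$. Earlier lower bounds allowed at most sequential interaction and held up to unspecified constants. Ours follow from a sharp Fisher information inequality for dependent Gaussian data.
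\end{abstract}

\section{Introduction}

In the local model of differential privacy, the owners of the data randomize their own records, and the statistician sees only the resulting messages. For independent records, the price of this protection is well understood in many problems \citep{DJW18}. When the target is the dependence \emph{between} records, the situation changes. No single owner holds any information on the target, and one may hope that communication among the owners is particularly useful. We measure how useful it is in a basic model of dependence.

Let $(X_t)_{t\in\Z}$ be a real, centered, stationary Gaussian time series with square summable covariances $\sigma_j=\Cov(X_0,X_j)$ and spectral density
$$
f(\omega)=\frac1{2\pi}\sum_{j\in\Z}\sigma_je^{-\mathrm ij\omega},\qquad\omega\in[-\pi,\pi].
$$
Individual $i$ holds $X_i$, for $i=1,\dots,n$. The targets are a coefficient $\sigma_j$ with $j\ge1$, a value $f(\omega)$, and the function $f$.

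There are three nested families of mechanisms. In a \emph{non-interactive} mechanism, each message depends on one observation only. In a \emph{sequentially interactive} mechanism, the individuals speak once each, in turn, and may use the earlier messages. In a \emph{fully interactive} mechanism, they may speak any number of times and in any adaptive order, as long as the whole transcript is private \citep{JMNR19}.

The private problem was introduced by \citet{Kroll24}, whose non-interactive estimator has the $L_2$ rate $(n\alpha^4)^{-2s/(2s+1)}$ up to logarithms. \citet{BKK25} proved the non-interactive lower bound $(n\alpha^4)^{-1}$ for $\sigma_j$. They also proposed sequentially interactive procedures with rates in $n\alpha^2$ for the three targets, and asked for the optimal rates over all mechanisms. \citet{IR26} found the non-interactive minimax rates for $\sigma_j$ and $f$, without logarithms. The work closest to ours is that of \citet{ILR26}, who showed that these two rates, which depend on $n(\alpha^4\wedge1)$, remain optimal under sequential interaction. In particular, the corresponding bounds of \citet{BKK25}, whose proofs take $n$ large for a given $\alpha$, do not hold uniformly in $\alpha$. The lower bounds in these papers iterate a contraction inequality along the order of the releases. They do not cover repeated queries, and they do not identify constants.

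Without privacy, exact constants go back to \citet{Pinsker80}, and to \citet{EP81} and \citet{Golubev93} for spectral densities. For independent private data, \citet{Steinberger24} developed a parametric efficiency theory, \citet{KS25} found the best channel for a Gaussian mean under strong privacy, and \citet{DR19} and \citet{BCO20} proved lower bounds under full interaction. \citet{AG23} study joint moments of separately privatized coordinates. Interaction is also known to bring no gain when every party holds a single bit \citep{KOV14}, and essentially none for estimating a correlation under communication constraints \citep{HLPS19}.

\subsection{Our Contributions}

All our results are expressed through one number. Let $G\sim\mathcal N(0,1)$ and define
\begin{equation}\label{eq:kappa}
\kappa_\alpha=\sup_R\ \E\big[\E(G\mid Z)^2\big],\qquad Z\sim R(\cdot\mid G),\qquad\qquad N=n\kappa_\alpha^2,
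\end{equation}
where $R$ ranges over the $\alpha$-private channels with one real input. Thus $\kappa_\alpha$ is the maximal private Fisher information for a Gaussian mean, and $N\asymp n(\alpha^4\wedge1)$.

Consider the spectral densities with $\sum_j|j|^{2s}\sigma_j^2\le L$ and $\sum_j\sigma_j^2\le M_1$. Our main result is that, for all $s,L,M_1>0$ and every sequence $\alpha=\alpha_n$ with $N\to\infty$,
\begin{equation}\label{eq:main}
\inf_Q\inf_{\hat f}\sup_f\E\|\hat f-f\|_2^2\ \sim\ R_N^*:=\frac1\pi\Big\{\Big(s+\frac12\Big)L\Big\}^{\frac1{2s+1}}\Big\{\frac{sM_1}{(s+1)N}\Big\}^{\frac{2s}{2s+1}},
\end{equation}
where $Q$ ranges over all fully interactive mechanisms. Broadcasting a single estimate of the variance is enough interaction to reach this bound. For $\alpha\le1.04$, which includes the regime $\alpha\in(0,1)$ of the earlier papers, no interaction is needed at all.

We also obtain the exact risk for $\sigma_j$ as $\alpha\to0$, and the minimax rates for $f(\omega)$ over H\"older and Sobolev classes. The latter show that the pointwise rates in $n\alpha^2$ of \citet{BKK25} cannot hold uniformly in $\alpha$ either. Table~\ref{tab:rates} compares the results.

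\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|p{3.7cm}|p{2.9cm}|p{3.3cm}|p{3.3cm}|}
\hline
Mechanisms & $\E|\hat\sigma_j-\sigma_j|^2$ & $\E|\hat f(\omega)-f(\omega)|^2$ & $\E\|\hat f-f\|_2^2$, Sobolev\\
\hline
Sequentially interactive\newline\citep{ILR26} & $\asymp N^{-1}$ & --- & $\asymp N^{-\frac{2s}{2s+1}}$, $s>1/2$\\
\hline
Fully interactive\newline(this paper) & $\asymp N^{-1}$\newline$\sim M_1/N$ if $\alpha\to0$ & $\asymp N^{-\frac{2s}{2s+1}}$, H\"older\newline$\asymp N^{-\frac{2s-1}{2s}}$, Sobolev & $\sim R_N^*$, $s>0$\\
\hline
\end{tabular}
\caption{Minimax risks, with $N=n\kappa_\alpha^2$. The symbol $\asymp$ means equality up to constant factors, and $\sim$ means that the ratio tends to one.}
\label{tab:rates}
\end{table}

The lower bounds rest on Theorem~\ref{thm:info}. It bounds the Fisher information of any transcript about any off-diagonal perturbation of a Gaussian covariance matrix, and it is sharp at white noise for every $n$ and $\alpha$. Its proof does not follow the order of the messages. We take a dual solution of the one-dimensional problem~\eqref{eq:kappa} and use it to complete the posterior means to variables whose pairwise products are orthogonal.

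Some questions remain open. We do not determine the constants for $f(\omega)$, or for $\sigma_j$ when $\alpha$ stays away from zero. We do not know whether the broadcast can be dispensed with for $\alpha>1.04$. Our estimators use the parameters of the class.

\section{Building Efficient Private Samples and Estimators}\label{sec:upper}

We write $\|g\|_2^2=\int_{-\pi}^\pi g^2$, so that $2\pi\|f\|_2^2=\sum_{j\in\Z}\sigma_j^2$. Let $\mathcal F(M_1)$ be the set of spectral densities with $\sum_{j\in\Z}\sigma_j^2\le M_1$, and put $\bar v=\sqrt{M_1}$. For $s>0$, the Sobolev class is
$$
W^{s,2}(L,M_1)=\Big\{f\in\mathcal F(M_1):\ \sum_{j\in\Z}|j|^{2s}\sigma_j^2\le L\Big\}.
$$
The constraint involving $M_1$ is needed because the ellipsoid does not restrict $\sigma_0$. The H\"older class $W^{s,\infty}(L_0,L)$ consists of the periodic spectral densities with $\|f\|_\infty\le L$ and $|f^{(\ell)}(x)-f^{(\ell)}(y)|\le L_0|x-y|^{s-\ell}$, where $\ell$ is the largest integer below $s$. It is contained in $\mathcal F(M_1)$ for $M_1=4\pi^2L^2$. Constants $C,c>0$ depend only on the parameters of the class and may change from line to line.

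A \emph{fully interactive mechanism} has a finite but otherwise arbitrary number $T$ of rounds. In round $t$, an individual $i_t$ is selected as a measurable function of $Z_{1:(t-1)}$ and releases
$$
Z_t\sim Q_t(\cdot\mid X_{i_t},Z_{1:(t-1)}),
$$
with values in a standard Borel space. Public randomness is a message that ignores the data. Let $Q(\cdot\mid x)$ be the law of $Z=Z_{1:T}$ given $X_{1:n}=x$. The mechanism is \emph{$\alpha$-locally differentially private} ($\alpha$-LDP), written $Q\in\mathcal Q_\alpha$, if
\begin{equation}\label{eq:ldp}
Q(A\mid x)\le e^\alpha Q(A\mid x')\quad\text{for all events $A$ and all $x,x'\in\R^n$ differing in one coordinate.}
\end{equation}
The sequentially interactive and the non-interactive $\alpha$-LDP mechanisms belong to $\mathcal Q_\alpha$.

Let $t_\alpha=\tanh(\alpha/2)$. The \emph{sign channel} reports the sign of its input with probability $(1+t_\alpha)/2$ and the opposite sign otherwise. It is $\alpha$-LDP and gives the value $2t_\alpha^2/\pi$ in~\eqref{eq:kappa}. Theorem~1 of \citet{KS25} states that no $\alpha$-LDP channel does better when $\alpha\le1.04$:
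\begin{equation}\label{eq:KS}
\kappa_\alpha=\frac2\pi\tanh^2(\alpha/2)\qquad\text{for }\alpha\le1.04.
\end{equation}
Clearly $\kappa_\alpha$ is non-decreasing and at most one. Randomized response applied to a fine quantization of $G$ shows that $\kappa_\alpha\to1$ as $\alpha\to\infty$. In particular $\kappa_\alpha\asymp\alpha^2\wedge1$. All limits below are taken along arbitrary sequences $\alpha=\alpha_n$ such that $N\to\infty$.

\subsection{A Non-interactive Mechanism for All Three Targets}\label{sec:pilot}

We begin with a rate optimal procedure, which later serves as a pilot. Like \citet{IR26}, we avoid logarithmic losses by privatizing bounded transforms and inverting their Gaussian moments. Let $p=\tanh(\alpha/4)$. Individual $i$ releases two conditionally independent variables $U_i,V_i\in\{-1/p,1/p\}$ with
$$
\E[U_i\mid X_i]=\sin X_i,\qquad\E[V_i\mid X_i]=\cos X_i.
$$
Each has likelihood ratios at most $(1+p)/(1-p)=e^{\alpha/2}$, so the pair is $\alpha$-LDP. Let $\hat\mu$ be the projection of $n^{-1}\sum_iV_i$ onto $[e^{-\bar v/2},1]$. For $1\le j\le n/2$, set
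$$
\hat\gamma_j=\frac1{n-j}\sum_{i=1}^{n-j}U_iU_{i+j},\qquad\tilde\sigma_0=-2\log\hat\mu,\qquad\tilde\sigma_j=\operatorname{arsinh}(\hat\gamma_j/\hat\mu^2).
$$
For an even $K\le n/2$, take the de la Vall\'ee Poussin weights $a_j=1\wedge2(1-j/K)$, as in \citet{BKK25}, and define
$$
\tilde f_K(\omega)=\frac{\tilde\sigma_0}{2\pi}+\frac1\pi\sum_{1\le j\le\sqrt K}a_j\tilde\sigma_j\cos(j\omega)+\frac1\pi\sum_{\sqrt K<j\le K}a_j\frac{\hat\gamma_j}{\hat\mu^2}\cos(j\omega).
$$

\begin{prop}\label{prop:pilot}
\begin{enumerate}
\item[i)] For all $n$ and $\alpha$, all $f\in\mathcal F(M_1)$ and $1\le j\le n/2$,
$$
\E(\tilde\sigma_0-\sigma_0)^2\le\frac C{n\kappa_\alpha},\qquad\E(\tilde\sigma_j-\sigma_j)^2\le\frac CN.
$$
\item[ii)] Let $s>1/2$ and $K\asymp N^{1/(2s+1)}$. For large $N$, all $f\in W^{s,\infty}(L_0,L)$ and all $\omega$, we have $\E|\tilde f_K(\omega)-f(\omega)|^2\le CN^{-2s/(2s+1)}$. The same bound therefore holds for the $L_2$ risk.
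\item[iii)] Let $s>1/2$ and $K\asymp N^{1/(2s)}$. For large $N$, all $f\in W^{s,2}(L,M_1)$ and all $\omega$, we have $\E|\tilde f_K(\omega)-f(\omega)|^2\le CN^{-(2s-1)/(2s)}$.
\end{enumerate}
\end{prop}

\subsection{Efficient Mechanism for \texorpdfstring{$\sigma_j$}{a Covariance Coefficient}}\label{sec:lag}

Fix $\epsilon\in(0,1/4)$. The first $n_0=\lceil\epsilon n\rceil$ individuals use the mechanism of Section~\ref{sec:pilot}, which provides $\tilde\sigma_0$. Every other individual draws $\xi_i\sim\mathcal N(0,1)$ independently and passes $X_i+\sqrt\epsilon\,\xi_i$ through the sign channel, with output $S_i\in\{-1,1\}$. This mechanism is non-interactive and $\alpha$-LDP. Put
$$
\hat\sigma_{j,\epsilon}=(\tilde\sigma_0+\epsilon)\sin\Big(\frac\pi2\cdot\frac1{n-n_0-j}\sum_{i=n_0+1}^{n-j}\frac{S_iS_{i+j}}{t_\alpha^2}\Big).
$$
Signs and the arcsine law are also used by \citet{IR26}, with Laplace noise. The small Gaussian perturbation only makes the channel smooth.

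\begin{theorem}\label{thm:lag}
If $\alpha\to0$, $N\to\infty$ and $1\le j=o(n)$, then
$$
\limsup\ N\sup_{f\in\mathcal F(M_1)}\E(\hat\sigma_{j,\epsilon}-\sigma_j)^2\le(1+C\epsilon)M_1.
$$
\end{theorem}

\subsection{Efficient Mechanism for Global Estimation}\label{sec:global}

We now allow any privacy level. Fix $\epsilon\in(0,1/4)$ and $\bar\alpha\ge2$ with $\kappa_{\bar\alpha}\ge1-\epsilon$. If $\alpha>\bar\alpha$, the whole procedure is run at level $\bar\alpha$. Define the noise level, the cut-off and Pinsker's weights by
\begin{equation}\label{eq:pinsker}
\nu^2=\frac{M_1}N,\qquad K=\Big\{\frac{(s+1)(2s+1)L}{2s\nu^2}\Big\}^{\frac1{2s+1}},\qquad w_j=\{1-(j/K)^s\}_+.
\end{equation}
Choose a channel $R$ whose value $\kappa'$ in~\eqref{eq:kappa} is at least $\kappa_\alpha/(1+\epsilon)$, and let $m(z)=\E[G\mid Z=z]$. For $\alpha\le1.04$ we choose the sign channel. Given an input $y$, draw a uniform sign $\zeta$, then $Z\sim R(\cdot\mid\zeta y)$, and output
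\begin{equation}\label{eq:D}
D=\zeta\,m(Z)/\kappa'.
\end{equation}
This is again an $\alpha$-LDP channel. With a small $\delta>0$, the procedure has three steps.
\begin{itemize}
\item The first $n_0=\lceil\epsilon n\rceil$ individuals use the mechanism of Section~\ref{sec:pilot}, which provides the $\tilde\sigma_j$. Draw $u$ uniformly on $[0,\delta]$, and broadcast the smallest point $a$ of the grid $u+\delta\Z$ such that $a\ge\tilde\sigma_0$.
\item Each individual $i>n_0$ applies~\eqref{eq:D} to $Y_i=(X_i+\sqrt\epsilon\,\xi_i)/\sqrt{a+\epsilon}$, obtains $D_i$, and releases $U_i=\sqrt{a+\epsilon}\,D_i$. Let $\hat\gamma_j$ be the mean of the products $U_iU_{i+j}$, $n_0<i\le n-j$.
\item Estimate $\sigma_{\pm j}$ by $\tilde\sigma_j$ for $0\le j\le\epsilon^2K$, by $w_j\hat\gamma_j$ for $\epsilon^2K<j<K$, and by zero for $j\ge K$. Let $\hat f_\epsilon$ be the $L_2$ projection of the resulting Fourier sum onto the ball $\{g:2\pi\|g\|_2^2\le M_1\}$.
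\end{itemize}
The mechanism is sequentially interactive and $\alpha$-LDP. For the sign channel, $D_i$ has the law of $\sqrt{\pi/2}\,S_i/t_\alpha$, with $S_i$ as in Section~\ref{sec:lag}, whatever the value of $a$. The individuals can then release $S_i$ and leave the scaling to the statistician, so that the mechanism is non-interactive. A pilot estimate followed by a nearly optimal channel is the scheme of \citet{Steinberger24} for independent data. The random grid deals with the dependence between the two groups.

\begin{theorem}\label{thm:global}
Let $s,L,M_1>0$. For every $\epsilon\in(0,1/4)$ there is $\delta>0$ such that, as $N\to\infty$,
$$
\limsup\ \frac1{R_N^*}\sup_{f\in W^{s,2}(L,M_1)}\E\|\hat f_\epsilon-f\|_2^2\le1+C\epsilon.
$$
\end{theorem}

\section{Fully Interactive Mechanisms are No Better}\label{sec:lower}

We first bound the information in an arbitrary transcript. We then deduce lower bounds that match the results of Section~\ref{sec:upper}.

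\subsection{A Sharp Information Inequality for Dependent Data}

Let $\Sigma$ be a positive definite $n\times n$ matrix and $H$ a symmetric one. Denote by $I_Q(\Sigma;H)$ the Fisher information at $\theta=0$ of the transcript $Z$ when $X_{1:n}\sim\mathcal N(0,\Sigma+\theta H)$. Stationarity is not assumed.

\begin{theorem}\label{thm:info}
Let $\alpha>0$. If all eigenvalues of $\Sigma$ are at least $\lambda>0$ and $H$ has zero diagonal, then
$$
\sup_{Q\in\mathcal Q_\alpha}I_Q(\Sigma;H)\le\frac{\kappa_\alpha^2}{\lambda^2}\sum_{i<k}H_{ik}^2.
$$
For $\Sigma=\lambda I_n$ equality holds, even if the supremum is restricted to non-interactive mechanisms.
\end{theorem}

The proof uses two lemmas. The first is the familiar product structure of communication protocols.

\begin{lemma}\label{lem:product}
Let $Q\in\mathcal Q_\alpha$. There are jointly measurable functions $q_i\ge0$ such that, for all $x\in\R^n$,
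$$
Q(dz\mid x)=\prod_{i=1}^nq_i(z,x_i)\,Q(dz\mid0).
$$
For $Q(\cdot\mid0)$-almost every $z$, they satisfy $e^{-\alpha}\le q_i(z,y)\le e^\alpha$ and $q_i(z,y)\le e^\alpha q_i(z,y')$ for Lebesgue-almost all $y,y'$.
\end{lemma}

Let $\phi$ be the standard Gaussian measure and $\langle\cdot,\cdot\rangle$ the inner product of $L_2(\phi)$. Let $\mathcal G$ be the set of probability densities $g$ with respect to $\phi$ such that $g(y)\le e^\alpha g(y')$ for almost all $y,y'$, and write $\bar m(g)=\int yg(y)\,\phi(dy)$. The second lemma is a duality statement for~\eqref{eq:kappa}. Its finite-dimensional analogue is the dual of the linear program of \citet{KOV16}, which \citet{KS25} used to prove~\eqref{eq:KS}.

\begin{lemma}\label{lem:dual}
For every $\epsilon>0$ there is $\psi\in L_2(\phi)$ such that $\langle\psi,1\rangle=\kappa_\alpha+\epsilon$ and $\bar m(g)^2\le\langle\psi,g\rangle$ for all $g\in\mathcal G$.
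\end{lemma}

\emph{Sketch of proof of Theorem~\ref{thm:info}}: We reduce the problem to white noise by splitting off an independent Gaussian vector, a device also used by \citet{IR26} and \citet{ILR26}. By Lemma~\ref{lem:product}, the score of the transcript then becomes $\lambda^{-1}\sum_{i<k}H_{ik}m_im_k$, where the $m_i$ are posterior means. Under full interaction, the terms of this sum need not be orthogonal, because one cannot control $\E[m_im_k^2m_l]$. We add independent noise to $m_k$ until its conditional second moment equals the posterior mean of $\psi$. The latter is linear in the posterior, and this makes all cross terms vanish. The noise can only increase the second moment of the sum.

\subsection{Minimax Lower Bounds}

Below, $\inf_{Q,\hat f}$ and $\inf_{Q,\hat\sigma_j}$ denote infima over all $Q\in\mathcal Q_\alpha$ and all estimators based on the transcript.

\begin{theorem}\label{thm:lower}
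As $N\to\infty$, the following bounds hold.
\begin{enumerate}
\item[i)] For $s>0$, $\ \inf_{Q,\hat f}\sup_{W^{s,2}(L,M_1)}\E\|\hat f-f\|_2^2\ge(1-o(1))R_N^*$.
\item[ii)] Uniformly in $j\ge1$, $\ \inf_{Q,\hat\sigma_j}\sup_{\mathcal F(M_1)}\E(\hat\sigma_j-\sigma_j)^2\ge(1-o(1))M_1/N$.
\item[iii)] For $s>1/2$ and every $\omega$, the minimax risk for $f(\omega)$ is at least $cN^{-2s/(2s+1)}$ over $W^{s,\infty}(L_0,L)$, and at least $cN^{-(2s-1)/(2s)}$ over $W^{s,2}(L,M_1)$.
\item[iv)] For $s>1/2$, the minimax $L_2$ risk over $W^{s,\infty}(L_0,L)$ is at least $cN^{-2s/(2s+1)}$.
\end{enumerate}
\end{theorem}

Letting $\epsilon\to0$ in Theorems~\ref{thm:lag} and~\ref{thm:global}, we obtain the results announced in the introduction.

\begin{corollary}
Let $N\to\infty$.
\begin{enumerate}
\item[i)] The equivalence~\eqref{eq:main} holds over $W^{s,2}(L,M_1)$ for all $s,L,M_1>0$. It remains true if $Q$ is restricted to be sequentially interactive and, for $\alpha\le1.04$, if $Q$ is restricted to be non-interactive.
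\item[ii)] If $\alpha\to0$ and $1\le j=o(n)$, the minimax risk for $\sigma_j$ over $\mathcal F(M_1)$ is equivalent to $4\pi^2M_1/(n\alpha^4)$, in each of the three families of mechanisms.
\item[iii)] For every privacy level, the mechanism of Section~\ref{sec:pilot} attains the rates in parts ii) (for $j\le n/2$), iii) and iv) of Theorem~\ref{thm:lower}.
\end{enumerate}
\end{corollary}

The exact constant carries over to the Toeplitz matrix $\Sigma=(\sigma_{i-k})_{i,k\le n}$. The positive part of $\hat f_\epsilon$ defines a positive semi-definite Toeplitz matrix $\hat\Sigma$ with $n^{-1}\|\hat\Sigma-\Sigma\|_{HS}^2\le2\pi\|\hat f_\epsilon-f\|_2^2$. Conversely, averaging an estimator along its diagonals does not increase its Hilbert--Schmidt error, and the proof of Theorem~\ref{thm:lower}\,i) involves only lags below $K=o(n)$. The minimax risk for the loss $n^{-1}\|\cdot\|_{HS}^2$ is therefore equivalent to $2\pi R_N^*$.

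\appendix
\section{Proofs}

We write $\kappa=\kappa_\alpha$. Constants $C_\epsilon$ may depend on $\epsilon$ and on the class, but not on $n$, $\alpha$, $\delta$ or $f$.

\subsection{Variance of Lagged Products}

We use the Gaussian interpolation formula. Let $\E_t$ refer to the law $\mathcal N(0,\Sigma^0+t\Delta)$, where $\Delta$ is symmetric with zero diagonal. If $F$ and the derivatives involved are bounded and continuous, then
\begin{equation}\label{eq:interp}
\frac{d}{dt}\E_tF=\sum_{a<b}\Delta_{ab}\,\E_t[\partial_a\partial_bF].
\end{equation}
In particular, making two groups of coordinates independent changes $\E F$ by at most a constant times the largest covariance between the groups. We refer to this as \emph{decoupling}.

\begin{lemma}\label{lem:var}
Let the $U_i$ be obtained from the $X_i$ by independent uses of one channel. Put $h(x)=\E[U_i\mid X_i=x]$ and $h_2(x)=\E[U_i^2\mid X_i=x]$. Suppose that $h$ is odd and that, for some $\beta\in(0,1]$, the functions $h$ and $\beta h_2$ and their first two derivatives are continuous and bounded by $B$. Let $\gamma_l=\E[U_0U_l]$ for $l\in\Z$, and let $\hat\gamma_j$, $j\ge1$, be the mean of $n'$ consecutive products $U_iU_{i+j}$.
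\begin{enumerate}
\item[i)] If $f\in\mathcal F(M_1)$, then $n'\Var(\hat\gamma_j)\le\E[h_2(X_0)h_2(X_j)]+C_B/\beta$, where $C_B$ depends only on $B$ and $M_1$.
\item[ii)] If $f\in W^{s,2}(L,M_1)$, then $n'\Var(\hat\gamma_j)\le\sum_{l\in\Z}\gamma_l^2+\eta_j/\beta^2$, where the sequence $\eta_j\to0$ depends only on $B,s,L,M_1$.
\end{enumerate}
\end{lemma}

\emph{Proof.} With $c_l=\Cov(U_0U_j,U_lU_{l+j})$, we have $n'\Var(\hat\gamma_j)\le c_0+2\sum_{l\ge1}|c_l|$. Moreover,
$$
c_0\le\E[h_2(X_0)h_2(X_j)],\qquad c_j=\E[h(X_0)h_2(X_j)h(X_{2j})]-\gamma_j^2,
$$
so that $|c_j|\le C_B/\beta$. For $l\ge1$ with $l\ne j$, the four indices are distinct, and $c_l$ is the covariance of $h(X_0)h(X_j)$ and $h(X_l)h(X_{l+j})$. Multiply the covariances between the pairs $(X_0,X_j)$ and $(X_l,X_{l+j})$ by $t\in[-1,1]$, and let $\Psi(t)$ be the resulting expectation of the product of the four factors. Then $c_l=\Psi(1)-\Psi(0)$. Since $h(x)h(y)$ is unchanged when both arguments change sign, $\Psi$ is even and $\Psi'(0)=0$. Applying~\eqref{eq:interp} twice to bound $\Psi''$ gives
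\begin{equation}\label{eq:cl}
|c_l|\le C_B(\sigma_l^2+\sigma_{l-j}^2+\sigma_{l+j}^2),
\end{equation}
a smooth version of an inequality of \citet{Arcones94}. Summing over $l$ proves i).

For ii), fix an integer $r\ge1$, let $j>2r$ and put $d=\max_{|l|\ge j-r}|\sigma_l|\le\sqrt L(j-r)^{-s}$. Decoupling $X_0$ from $X_j$ gives $c_0\le\gamma_0^2+C_Bd/\beta^2$ and $|\gamma_j|\le C_Bd$. For $1\le l\le r$, decoupling $(X_0,X_l)$ from $(X_j,X_{j+l})$ gives $|c_l|\le\gamma_l^2+C_Bd$. For $|l-j|\le r$, we decouple $X_0$ from the other variables and use $\E h(X_0)=0$ to get $|c_l|\le C_Bd/\beta$. By~\eqref{eq:cl}, the remaining terms sum to at most $C_BLr^{-2s}$. Hence
$$
n'\Var(\hat\gamma_j)\le\sum_{l\in\Z}\gamma_l^2+C_B\beta^{-2}(rd+Lr^{-2s}).
$$
Let $j\to\infty$ and then $r\to\infty$. \BlackBox

\subsection{Proof of Proposition~\ref{prop:pilot}}

Note that $p^2\asymp\kappa$ uniformly in $\alpha$, and that $|\sigma_j|\le\sigma_0\le\bar v$. The Gaussian characteristic function gives $\mu:=\E\cos X_0=e^{-\sigma_0/2}$ and
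$$
\E[\sin X_0\sin X_j]=\mu^2\sinh\sigma_j,\qquad\Cov(\cos X_0,\cos X_j)=\mu^2(\cosh\sigma_j-1)\le C\sigma_j^2.
$$

\emph{Proof of i)}: The last bound yields $\E(\hat\mu-\mu)^2\le C/(np^2)$, and the claim on $\tilde\sigma_0$ follows. For $j\ge1$, the estimator $\hat\gamma_j$ is unbiased for $\gamma_j=\mu^2\sinh\sigma_j$. Lemma~\ref{lem:var}\,i), with $\beta=p^2$, gives $\Var(\hat\gamma_j)\le C/N$. Since $\operatorname{arsinh}$ is $1$-Lipschitz and $\mu,\hat\mu\ge e^{-\bar v/2}$, we have $|\tilde\sigma_j-\sigma_j|\le C|\hat\gamma_j-\gamma_j|+C|\hat\mu-\mu|$.

\emph{Proof of ii) and iii)}: Since $N\le n$ and $s>1/2$, we have $K\le n/2$ for large $N$. In both classes, $\sum_{j>J}\sigma_j^2\le CJ^{-2s}$, and hence $\sum_j|\sigma_j|\le C$. For the H\"older class the first bound follows from Jackson's theorem. The de la Vall\'ee Poussin sum $f_K$, with coefficients $a_{|j|}\sigma_j$ for $|j|\le K$, satisfies $\|f_K-f\|_\infty\le CK^{-s}$ on the H\"older class \citep[Chapter~III, \S13]{Zygmund02}. On the Sobolev class, the Cauchy--Schwarz inequality gives $\|f_K-f\|_\infty\le CK^{1/2-s}$. It thus suffices to prove that
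\begin{equation}\label{eq:pw}
\E|\tilde f_K(\omega)-f_K(\omega)|^2\le C(K/N+K^{-2s}).
\end{equation}
By i) and Minkowski's inequality, the lags $j\le\sqrt K$ contribute at most $CK/N$. Put $b_j=a_j\cos(j\omega)$. The error due to the lags $\sqrt K<j\le K$ is $1/\pi$ times
$$
\hat\mu^{-2}\sum b_j(\hat\gamma_j-\gamma_j)+(\hat\mu^{-2}-\mu^{-2})\sum b_j\gamma_j+\sum b_j(\sinh\sigma_j-\sigma_j).
$$
The second term has mean square at most $C/N$. The third is at most $C\sum_{j>\sqrt K}|\sigma_j|^3\le CK^{-3s/2}$ in absolute value. For the first, write $\sum b_j\hat\gamma_j=U^\top AU$, where $A$ is symmetric with zero diagonal and $\|A\|_{HS}^2\le K/n$. Let $Y=(\sin X_i)_{i\le n}$. The covariance matrices of $X_{1:n}$ and $Y$ have absolutely summable rows, hence operator norms at most $C$. In particular $\E|AY|^2\le C\|A\|_{HS}^2$. Given $X$, the coordinates of $U-Y$ are independent and centered, with variances at most $p^{-2}$. Therefore
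$$
\E\Var(U^\top AU\mid X)\le4p^{-2}\E|AY|^2+2p^{-4}\|A\|_{HS}^2\le CK/N.
$$
Finally $\E[U^\top AU\mid X]=Y^\top AY$, and the Gaussian Poincar\'e inequality gives $\Var(Y^\top AY)\le C\E|AY|^2\le CK/n$. This proves~\eqref{eq:pw}. \BlackBox

\subsection{Proof of Theorem~\ref{thm:lag}}

Put $U_i=S_i/t_\alpha$ and $n'=n-n_0-j$. Then $h(x)=2\Pr(\sqrt\epsilon\,G\le x)-1$ and $h_2\equiv t_\alpha^{-2}$. By the arcsine law, $\sigma_j=(\sigma_0+\epsilon)\sin(\pi\gamma_j/2)$. Hence
$$
|\hat\sigma_{j,\epsilon}-\sigma_j|\le\frac\pi2(\bar v+\epsilon)|\hat\gamma_j-\gamma_j|+|\tilde\sigma_0-\sigma_0|.
$$
The last term has mean square at most $C/(\epsilon n\kappa)=o(1/N)$, because $\kappa\to0$. Lemma~\ref{lem:var}\,i) and~\eqref{eq:KS} give
$$
\frac{\pi^2}4\Var(\hat\gamma_j)\le\frac{\pi^2(1+C_\epsilon t_\alpha^2)}{4n't_\alpha^4}=\frac{1+o(1)}{(1-\epsilon)N}.
$$
The result follows. \BlackBox

\subsection{Proof of Theorem~\ref{thm:global}}

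Replacing $\alpha>\bar\alpha$ by $\bar\alpha$ multiplies $N$ by a factor in $[(1-\epsilon)^2,1]$, so we may assume $\alpha\le\bar\alpha$. We have $K\to\infty$ and $K=o(n)$. From~\eqref{eq:pinsker}, by comparing sums with integrals,
\begin{equation}\label{eq:riemann}
\pi R_N^*=\frac s{s+1}K\nu^2\ \sim\ \nu^2\sum_{j\ge1}w_j\ \sim\ \nu^2\sum_{j\ge1}w_j^2+\frac L2K^{-2s}.
\end{equation}

\emph{The channel.} By Lemma~\ref{lem:product} with $n=1$, the posterior density of $G$ with respect to $\phi$ lies between $e^{-\alpha}$ and $e^\alpha$. Thus $|m|\le e^\alpha-1$. Since $(e^\alpha-1)^2\le C_\epsilon\kappa$ for $\alpha\le\bar\alpha$, we get $D^2\le C_\epsilon/\kappa$. The function $\tilde h(y)=\E[D\mid y]$ is odd. By privacy,
$$
|\tilde h(y)|=|\tilde h(y)-\tilde h(0)|\le(e^\alpha-1)\sup|D|\le C_\epsilon.
$$
For a standard Gaussian input $G$, we have $\E[DG]=1$ and $\E D^2=1/\kappa'$.

\emph{Moments for a fixed scale.} Let $\delta\le\epsilon$, and treat $a\in[0,\bar v+1]$ as a deterministic number with $|a-\sigma_0|\le2\delta$. The functions $h$ and $\kappa h_2$ associated with the $U_i$ are convolutions of functions bounded by $C_\epsilon$ with the $\mathcal N(0,\epsilon)$ density. Lemma~\ref{lem:var} therefore applies with $\beta=\kappa$ and $B=C_\epsilon$.

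The $Y_i$ are Gaussian, with variance $\varrho^2=(\sigma_0+\epsilon)/(a+\epsilon)$ and correlations $\rho_l=\sigma_l/(\sigma_0+\epsilon)$ for $l\ne0$. Let $b_1,b_3,\dots$ be the coefficients of the odd function $y\mapsto\sqrt{a+\epsilon}\,\tilde h(\varrho y)$ in the orthonormal Hermite basis. Mehler's formula and Jensen's inequality give
\begin{equation}\label{eq:mehler}
\gamma_l=\sum_{r\text{ odd}}b_r^2\rho_l^r\quad(l\ne0),\qquad\sum_rb_r^2\le\gamma_0\wedge C_\epsilon.
\end{equation}
If $\varrho=1$, then $b_1^2=\kappa'\gamma_0=a+\epsilon$. In general, $b_1$ and $\kappa'\gamma_0$ are integrals of functions bounded by $C_\epsilon$ against $(y/\varrho)\,\mathcal N(0,\varrho^2)(dy)$ and $\mathcal N(0,\varrho^2)(dy)$, respectively. They are thus $C_\epsilon$-Lipschitz in $\varrho$ on its range, which lies in a compact subset of $(0,\infty)$ determined by $\epsilon$ and $M_1$. Consequently, both $b_1^2/(\sigma_0+\epsilon)$ and $\kappa'\gamma_0/(\sigma_0+\epsilon)$ are within $C_\epsilon\delta$ of one. With~\eqref{eq:mehler}, this yields
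\begin{equation}\label{eq:bias}
|\gamma_l-\sigma_l|\le C_\epsilon(\delta+\sigma_l^2)|\sigma_l|\qquad(l\ne0).
\end{equation}
It also gives $|\gamma_l|\le\gamma_0|\rho_l|$, so that, for $\delta$ small enough in terms of $\epsilon$,
\begin{equation}\label{eq:level}
\sum_{l\in\Z}\gamma_l^2\le\frac{\gamma_0^2}{(\sigma_0+\epsilon)^2}\Big\{(\sigma_0+\epsilon)^2+\sum_{l\ne0}\sigma_l^2\Big\}\le(1+C\epsilon)\frac{M_1}{\kappa^2}.
\end{equation}

\emph{Risk at high lags for a fixed scale.} Let $\mathcal L_a=\sum_{j>\epsilon^2K}(w_j\hat\gamma_j-\sigma_j)^2$, where $w_j\hat\gamma_j=0$ for $j\ge K$. Decrease $\delta$ so that $C_\epsilon\delta\le\epsilon^{1+2s}/2$ in~\eqref{eq:bias}. For $j>\epsilon^2K$ we have $(j/K)^s\ge\epsilon^{2s}$ and $\sigma_j^2\le L(\epsilon^2K)^{-2s}\to0$. Hence, for large $N$,
$$
|w_j\gamma_j-\sigma_j|\le(1-w_j)|\sigma_j|+|\gamma_j-\sigma_j|\le(1+\epsilon)(j/K)^s|\sigma_j|.
$$
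The squared biases thus sum to at most $(1+\epsilon)^2K^{-2s}L/2$. By Lemma~\ref{lem:var}\,ii) and~\eqref{eq:level}, $\Var(\hat\gamma_j)\le(1+C\epsilon)\nu^2$ for $\epsilon^2K<j<K$ and large $N$. By~\eqref{eq:riemann}, uniformly in $f$ and in $a$ as above,
\begin{equation}\label{eq:La}
\E\mathcal L_a\le(1+C\epsilon)\pi R_N^*.
\end{equation}

\emph{The estimated scale.} Let $A=\{|\tilde\sigma_0-\sigma_0|\le\delta^2\}$. On $A$, the broadcast value belongs to the set $\mathcal A(u)$ obtained by rounding the points of $[\sigma_0-\delta^2,\sigma_0+\delta^2]\cap[0,\bar v]$ up to the grid. This set depends only on $u$ and $\sigma_0$, and its elements are within $2\delta$ of $\sigma_0$. It has at most two elements, and it has two only if the interval contains a grid point. The latter event has probability at most $2\delta$.

For deterministic $a'$, let $\Lambda(a',X)=\E[\mathcal L_{a'}\mid X]$. Given $X$, $u$ and the releases of the first group, the loss at high lags has expectation $\Lambda(a,X)$. Since $u$ is independent of $X$, \eqref{eq:La} gives
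$$
\E[\mathbf 1_A\Lambda(a,X)]\le\E\sum_{a'\in\mathcal A(u)}\Lambda(a',X)\le(1+2\delta)(1+C\epsilon)\pi R_N^*.
$$

\emph{Conclusion.} The projection does not increase the loss. By Parseval's identity,
$$
\pi\|\hat f_\epsilon-f\|_2^2\le\sum_{0\le j\le\epsilon^2K}(\tilde\sigma_j-\sigma_j)^2+\mathcal L_a.
$$
By Proposition~\ref{prop:pilot}\,i), the first sum has expectation at most $C(\epsilon^2K+1)/(\epsilon N)\le C\epsilon R_N^*$ for large $N$. On $A^c$ we use $\|\hat f_\epsilon-f\|_2^2\le2M_1/\pi$ and $\Pr(A^c)\le C/(\epsilon\delta^4N)=o(R_N^*)$. Adding the three contributions completes the proof. \BlackBox

\subsection{Proof of Lemma~\ref{lem:product}}

The message spaces are standard Borel, so the Lebesgue decomposition of $Q_t(\cdot\mid y,z_{1:(t-1)})$ with respect to $Q_t(\cdot\mid0,z_{1:(t-1)})$ can be chosen jointly measurable. Let $r_t(z_{1:t},y)$ be the density of its absolutely continuous part, with $r_t(\cdot,0)=1$. By~\eqref{eq:ldp}, the law of $Z_{1:t}$ given $x$ is absolutely continuous with respect to its law given $0$. By induction on $t$, the singular parts therefore contribute no mass, and $Q(\cdot\mid x)$ has density $\prod_tr_t(z_{1:t},x_{i_t})$ with respect to $Q(\cdot\mid0)$. Set
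$$
q_i(z,y)=\prod_{t:\,i_t=i}r_t(z_{1:t},y).
$$
Then $q_i(\cdot,y)$ is the density of $Q(\cdot\mid ye_i)$, where $e_i$ is the $i$-th unit vector. For each pair $y,y'$, the stated inequalities hold for almost every $z$ by~\eqref{eq:ldp}. Fubini's theorem exchanges the quantifiers. \BlackBox

\subsection{Proof of Lemma~\ref{lem:dual}}

The set $\mathcal G$ is convex, closed and bounded in $L_2(\phi)$. It is therefore compact and metrizable in the weak topology, for which $\bar m$ is continuous. It follows that
$$
\mathcal C=\Big\{\Big(\int g\,\Pi(dg),\int\bar m(g)^2\,\Pi(dg)\Big):\ \Pi\text{ a Borel probability measure on }\mathcal G\Big\}
$$
is a convex and weakly compact subset of $L_2(\phi)\times\R$.

We claim that $(1,b)\in\mathcal C$ implies $b\le\kappa$. Let $\Pi$ represent $(1,b)$. For $r\in(0,1)$, put $g_r(x)=\E g(rx+\sqrt{1-r^2}\,G)$. This is continuous in $x$, and for each $x$ it is a continuous linear functional of $g$. Hence $\int g_r(x)\,\Pi(dg)=1$ for every $x$, and $R(dg\mid x)=g_r(x)\Pi(dg)$ is a channel with output space $\mathcal G$. It is $\alpha$-LDP because $g_r(x)\le e^\alpha g_r(x')$. For a standard Gaussian input, the output has law $\Pi$, and the posterior has density $g_r$ and mean $r\bar m(g)$. Thus $r^2b\le\kappa$, and $r\to1$ proves the claim.

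In particular $(1,\kappa+\epsilon)\notin\mathcal C$. By the Hahn--Banach theorem, there are $\varphi\in L_2(\phi)$ and $d\in\R$ such that
$$
\langle\varphi,g\rangle+d\,\bar m(g)^2<\langle\varphi,1\rangle+d(\kappa+\epsilon)\qquad\text{for all }g\in\mathcal G.
$$
The choice $g=1$ shows that $d>0$. The function $\psi=\kappa+\epsilon+(\langle\varphi,1\rangle-\varphi)/d$ has the required properties. \BlackBox

\subsection{Proof of Theorem~\ref{thm:info}}

Write $X_{1:n}=X'+\sqrt\lambda\,G$, with independent vectors $X'\sim\mathcal N(0,\Sigma-\lambda I_n)$ and $G\sim\mathcal N(0,I_n+\theta H/\lambda)$. All expectations below are taken at $\theta=0$. As $H$ has zero diagonal, the score of $(X',G,Z)$ is
$$
S=\lambda^{-1}\sum_{i<k}H_{ik}G_iG_k.
$$
The score of $Z$ is $\E[S\mid Z]$. With $\mathcal H$ the $\sigma$-field generated by $(X',Z)$, Jensen's inequality gives $I_Q(\Sigma;H)\le\E[\E(S\mid\mathcal H)^2]$.

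By Lemma~\ref{lem:product} and Bayes' formula, $G_1,\dots,G_n$ are independent given $\mathcal H$. The conditional density $g_i$ of $G_i$ with respect to $\phi$ is proportional to $y\mapsto q_i(Z,X_i'+\sqrt\lambda\,y)$, so $g_i\in\mathcal G$ almost surely. Take $\psi$ from Lemma~\ref{lem:dual}. The bounded random variables
$$
m_i=\E[G_i\mid\mathcal H]=\bar m(g_i),\qquad\ell_i=\E[\psi(G_i)\mid\mathcal H]=\langle\psi,g_i\rangle
$$
satisfy $m_i^2\le\ell_i$. Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs, independent of everything else, and define
$$
\Gamma_i=m_i+\zeta_i\sqrt{\ell_i-m_i^2}.
$$
Given $\mathcal H$, the $\Gamma_i$ are independent, with means $m_i$ and second moments $\ell_i$. For disjoint sets of indices $A$ and $B$, conditional independence of the $\Gamma_i$, and then of the $G_i$, gives
$$
\E\Big[\prod_{i\in A}\Gamma_i\prod_{i\in B}\Gamma_i^2\Big]=\E\Big[\prod_{i\in A}m_i\prod_{i\in B}\ell_i\Big]=\E\Big[\prod_{i\in A}G_i\prod_{i\in B}\psi(G_i)\Big].
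$$
The $G_i$ are also independent unconditionally. The last expression therefore vanishes if $A\neq\emptyset$, and equals $(\kappa+\epsilon)^{|B|}$ otherwise. Hence the products $\Gamma_i\Gamma_k$, $i<k$, are orthogonal, each with second moment $(\kappa+\epsilon)^2$. Moreover,
$$
\lambda\,\E[S\mid\mathcal H]=\sum_{i<k}H_{ik}m_im_k=\E\Big[\sum_{i<k}H_{ik}\Gamma_i\Gamma_k\Bigm|\mathcal H\Big].
$$
A second application of Jensen's inequality gives
$$
\lambda^2I_Q(\Sigma;H)\le\E\Big[\Big(\sum_{i<k}H_{ik}\Gamma_i\Gamma_k\Big)^2\Big]=(\kappa+\epsilon)^2\sum_{i<k}H_{ik}^2,
$$
and we let $\epsilon\to0$.

If $\Sigma=\lambda I_n$, apply one channel with value $\kappa'$ in~\eqref{eq:kappa} independently to each $X_i/\sqrt\lambda$. Then $X'=0$, and the $m_i$ are independent and centered with variance $\kappa'$. The information equals $\kappa'^2\lambda^{-2}\sum_{i<k}H_{ik}^2$, and $\kappa'$ can be taken arbitrarily close to $\kappa$. \BlackBox

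\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose that $2\pi f\ge\lambda$, and let $\Delta$ be a bounded even function with $\int\Delta=0$. The covariance matrix of $X_{1:n}$ has eigenvalues at least $\lambda$. The perturbation $f+\theta\Delta$ corresponds to a Toeplitz matrix $H$ with zero diagonal and, by Parseval's identity, $\sum_{i<k}H_{ik}^2\le\pi n\|\Delta\|_2^2$. By Theorem~\ref{thm:info}, the Fisher information of any transcript in the direction $\Delta$ is at most
\begin{equation}\label{eq:spectral}
\pi N\|\Delta\|_2^2/\lambda^2.
\end{equation}
For the coefficient $\sigma_j$, the direction is $\pi^{-1}\cos(j\,\cdot)$ and the bound equals $N/\lambda^2$.

We combine this with the van Trees inequality \citep{GL95}. If the vector $\theta$ has a compactly supported Lipschitz prior density $\varpi$, the Bayes risk of any estimator satisfies
\begin{equation}\label{eq:vt}
\E(\hat\theta_j-\theta_j)^2\ge\Big\{\sup_{\theta\in\operatorname{supp}\varpi}I_j(\theta)+\mathcal J_j\Big\}^{-1},\qquad\mathcal J_j=\int\frac{(\partial_j\varpi)^2}\varpi,
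\end{equation}
where $I_j$ is the Fisher information of $Z$ for $\theta_j$. The required regularity holds because, by Lemma~\ref{lem:product}, the likelihood of $Z$ is the integral of a bounded function against a non-degenerate Gaussian density. The prior $b^{-1}\cos^2\{\pi\theta/(2b)\}$ on $[-b,b]$ has $\mathcal J=\pi^2/b^2$. We use it in parts ii)--iv).

\emph{Proof of i)}: The use of~\eqref{eq:vt} for Pinsker's bound follows \citet{BL95}. Fix $\epsilon\in(0,1/4)$, and let $\nu$, $K$ and $w_j$ be as in~\eqref{eq:pinsker}. For $\theta=(\theta_j)_{1\le j<K}$, put $P_\theta=2\sum_j\theta_j\cos(j\,\cdot)$ and define
$$
f_\theta=\frac{(1-\epsilon)\bar v+P_\theta}{2\pi},\qquad\|\theta\|_*=\max\Big\{\Big(\frac2L\sum_jj^{2s}\theta_j^2\Big)^{1/2},\ \frac{\|P_\theta\|_\infty}{\epsilon\bar v}\Big\}.
$$
If $\|\theta\|_*\le1$, then $(1-2\epsilon)\bar v\le2\pi f_\theta\le\bar v$. Hence $f_\theta\in W^{s,2}(L,M_1)$, and $I_j(\theta)\le(1-2\epsilon)^{-2}\nu^{-2}$ by~\eqref{eq:spectral}.

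Let $\tau_j^2=\nu^2\{(K/j)^s-1\}$, and let $\varpi_0$ be the density under which the $\theta_j$ are independent with laws $\mathcal N(0,(1-\epsilon)^4\tau_j^2)$. By~\eqref{eq:pinsker},
$$
\sum_jj^{2s}\tau_j^2\to\frac L2,\qquad\sum_jj^{4s}\tau_j^4\le K\nu^4K^{4s}\le\frac CK,\qquad\sum_j\tau_j^2\le\nu^2K^{s+1}\le CK^{-s}.
$$
By Chebyshev's inequality, the first term in $\|\theta\|_*$ tends to $(1-\epsilon)^2$ in probability under $\varpi_0$. By Bernstein's inequality for trigonometric polynomials, $\|P_\theta\|_\infty$ is at most twice the maximum of $|P_\theta|$ on a grid of $O(K)$ points. Its expectation is thus at most $C(K^{-s}\log K)^{1/2}\to0$. So $\|\theta\|_*\le1-\epsilon$ with probability tending to one. Define
$$
\chi(\theta)=1\wedge\frac{(1-\|\theta\|_*)_+}\epsilon,\qquad\varpi=\frac{\chi^2\varpi_0}{\int\chi^2\varpi_0}.
$$
This prior is supported in $\{\|\theta\|_*\le1\}$, and its normalizing constant tends to one. Almost everywhere, $|\partial_j\chi|\le\|e_j\|_*/\epsilon\le C_\epsilon K^s=o(1/\nu)$. By Minkowski's inequality, uniformly in $j$,
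$$
\mathcal J_j=(1+o(1))\int(\chi\,\partial_j\log\varpi_0+2\partial_j\chi)^2\varpi_0\le(1+o(1))\big\{(1-\epsilon)^{-2}\tau_j^{-1}+o(1/\nu)\big\}^2.
$$
It follows that $I_j+\mathcal J_j\le(1+o(1))(1-2\epsilon)^{-2}(\nu^{-2}+\tau_j^{-2})$, and we note that $(\nu^{-2}+\tau_j^{-2})^{-1}=\nu^2w_j$. Given $\hat f$, let $\hat\theta_j=\int\hat f(\omega)\cos(j\omega)\,d\omega$. Bessel's inequality, \eqref{eq:vt} and~\eqref{eq:riemann} show that the Bayes risk satisfies
$$
\E\|\hat f-f_\theta\|_2^2\ge\frac1\pi\sum_j\E(\hat\theta_j-\theta_j)^2\ge(1-o(1))(1-2\epsilon)^2R_N^*,
$$
uniformly in $Q$ and $\hat f$. Let $\epsilon\to0$.

\emph{Proof of ii)}: Take $2\pi f_\theta=(1-\epsilon)\bar v+2\theta\cos(j\,\cdot)$ with $|\theta|\le\epsilon\bar v/2$. As above, $f_\theta\in\mathcal F(M_1)$, and~\eqref{eq:vt} gives the lower bound $\{(1-2\epsilon)^{-2}N/M_1+C_\epsilon\}^{-1}$. Let $N\to\infty$ and then $\epsilon\to0$.

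\emph{Proof of iii)}: For an integer $K\ge2$, let $\Delta(x)=K^{-1}\sum_{j=1}^K\cos(j\omega)\cos(jx)$. Then $\|\Delta\|_2^2\le\pi/K$ and $\|\Delta^{(r)}\|_\infty\le K^r$ for all $r\ge0$. Since $\cos^2y+\cos^22y\ge7/16$ for all $y$, we also have
$$
\Delta(\omega)\ge\frac1{2K}\sum_{j\le K/2}\{\cos^2(j\omega)+\cos^2(2j\omega)\}\ge c.
$$
Let $f_\theta=f_0+\theta\Delta$ with $|\theta|\le b$, where $f_0>0$ is a small constant. These functions are at least $f_0/2$ and belong to the H\"older class if $b=cK^{-s}$, and to the Sobolev class if $b=cK^{1/2-s}$, for $c$ small enough. By~\eqref{eq:spectral} and~\eqref{eq:vt}, the risk for $f(\omega)$ is at least $c(N/K+b^{-2})^{-1}$. Choose $K\asymp N^{1/(2s+1)}$ in the first case and $K\asymp N^{1/(2s)}$ in the second.

\emph{Proof of iv)}: Let $\varphi\ne0$ be a smooth function with compact support in $(0,1)$ and zero integral. Put $\Delta_k(x)=\varphi(K|x|/\pi-k+1)$ for $k=1,\dots,K$. These functions have disjoint supports, and $\|\Delta_k\|_2^2\asymp1/K$. If $|\theta_k|\le cK^{-s}$ with $c$ small, then $f_\theta=L/2+\sum_k\theta_k\Delta_k$ is at least $L/4$ and belongs to $W^{s,\infty}(L_0,L)$. Under the product prior, \eqref{eq:spectral} and~\eqref{eq:vt} give $\E(\hat\theta_k-\theta_k)^2\ge c(N/K+K^{2s})^{-1}$ for every $k$. By Bessel's inequality, the $L_2$ risk obeys the same bound with another constant. Choose $K\asymp N^{1/(2s+1)}$. \BlackBox

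\end{document}
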